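\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\sig}{\sigma}
\newcommand{\alp}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gam}{\Gamma}
\newcommand{\Ome}{\Omega}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\dist}{{\rm dist}}
\renewcommand{\Re}{{\rm Re}\,}
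\newcommand{\Proof}{\underline{Proof}{\hskip 0.1in}}
\newcommand{\Note}{\underline{Note}{\hskip 0.1in}}

\title{A Sharp Approximate Functional Calculus\\
for Non-self-adjoint Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the approximate spectral theorem of Davies from
exponentials to Lipschitz functions. If a Hilbert space operator
with a $K$-spectral set is approximately intertwined with a
multiplication operator on $L^p$, where $1\leq p<2$, then applying
a rational function with Lipschitz constant $1$ multiplies the
error by at most $CK/(2-p)$. We find the order of the best
constant for every $p$, and show that the spectral set cannot be
replaced by a bound on the semigroup. We also show that the
logarithm in the operator modulus of continuity of Lipschitz
functions cannot be reduced.
\end{abstract}

\section{Introduction}

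An operator $A$ which has no useful eigenfunction expansion may
still possess many pseudo-eigenfunctions. Davies \cite{dav}
assembled these into a bounded map $E$ from a space $L^p(\Ome)$ to
the Hilbert space, such that $\|AE-E\Lam\|<\eps$ for a
multiplication operator $\Lam$. His approximate spectral theorem
states that if $A$ generates a semigroup with $\|T_t\|\leq
M\rme^{\gam t}$, and the symbol of $\Lam$ has real part at most
$\gam$, then
\begin{equation}
\|T_tE-E\rme^{\Lam t}\|\leq \eps tM\rme^{\gam t}.\label{davies}
\end{equation}
He suggested that this might lead to an approximate functional
calculus. The most that one can ask of such a calculus is a bound
on $f(A)E-Ef(\Lam)$ by a multiple of $\eps$ times the Lipschitz
constant of $f$. We prove this bound whenever $p<2$ and $A$ has a
bounded calculus on some closed set, whose shape is arbitrary. The
result covers contraction semigroups, and it covers every bounded
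operator through its numerical range or pseudospectra. For $p\geq
2$ the logarithm of the number of values of the symbol appears as
an extra factor. In both cases our constant has the optimal order.

The closest earlier results belong to the theory of operator
Lipschitz functions, surveyed in \cite{AP3}. If $p=2$ then the
Lipschitz condition is insufficient even for self-adjoint
operators, while Peller's condition $f\in B^1_{\infty,1}$ is
sufficient. For self-adjoint operators with $N$ eigenvalues the
sharp loss is $\log N$, \cite{NP,AP2}, and related weak type
bounds in several variables are in \cite{CSZ}. For non-normal
matrices Crouzeix and Kressner \cite{CK} have a Lipschitz bound on
the numerical range in the Hilbert--Schmidt norm. For $p\neq 2$
the strongest results known to us are those of Rozendaal, Sukochev
and Tomskova \cite{RST}. In the operator norm they treat
$B^1_{\infty,1}$ for scalar type operators with real spectra, and
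the function $|t|$ for diagonalizable operators on $l^p$ and $l^q$
with $p<q$. Our main theorem needs no diagonalization of $A$ and
no regularity beyond the Lipschitz bound.

The material falls into three parts. Sections 2 to 5 contain the
main theorem, its applications and its proof. Section 6 constructs
extremal examples, one of which settles a question of Aleksandrov
and Peller \cite{AP2}. The last two sections vary the hypotheses.
Under exactly the assumptions of (\ref{davies}) we find the best
constant which can replace $t$ for a general Laplace transform
$f$, and prove that the Lipschitz bound fails for every $M>1$. We
end by extending the estimate of \cite{RST} for $p<q$ from $|t|$
to all Lipschitz functions on $\C$.

\section{An Approximate Functional Calculus}

Let $A$ be a closed operator in a Hilbert space $\cH$. Let $\Ome$
be a $\sig$-finite measure space, let $1\leq p<\infty$, and let
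$\Lam$ be the maximal operator of multiplication by a measurable
function $\sig:\Ome\to\C$ in $L^p(\Ome)$. We are given a bounded
operator $E:L^p(\Ome)\to\cH$ which maps $\Dom(\Lam)$ into
$\Dom(A)$, and we assume that $AE-E\Lam$ extends to a bounded
operator $R$ with
\begin{equation}
\|R\|\leq\eps.\label{basic}
\end{equation}
We suppose that $\sig$ takes at most $N$ values, where $1\leq
N\leq\infty$, and put
\[
\Gam(p,N)=\begin{cases}
\min\{(2-p)^{-1},\,1+\log N\}&\mbox{if }1\leq p<2,\\
1+\log N&\mbox{if }2\leq p<\infty.
\end{cases}
\]
The letter $C$ denotes positive absolute constants, which may
change from line to line.

Let $X\neq\C$ be a closed set containing $\Spec(A)$, and let
$\cR(X)$ be the algebra of rational functions with no poles in
$X\cup\{\infty\}$. One calls $X$ a $K$-spectral set for $A$ if
\[
\|r(A)\|\leq K\sup\{|r(z)|:z\in X\}
\]
for all $r\in\cR(X)$. No bound for matrix-valued functions is
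assumed. Given $f\in\cR(X)$ we write
\[
F(z,\lam)=\frac{f(z)-f(\lam)}{z-\lam},\qquad
L(f)=\sup\{|F(z,\lam)|:z,\lam\in X\},
\]
where $F(z,z)=f'(z)$. If $X$ has no isolated points then $L(f)$ is
the Lipschitz constant of $f$ on $X$, and if $X$ is convex then
$L(f)=\sup_X|f'|$.

\begin{theorem}\label{main}
Let $X$ be a $K$-spectral set for $A$ which contains the range of
$\sig$. Then (\ref{basic}) implies
\begin{equation}
\|f(A)E-Ef(\Lam)\|\leq CK\,\Gam(p,N)\,L(f)\,\eps\label{mainest}
\end{equation}
for all $f\in\cR(X)$. In particular if $p<2$ the left-hand side is
at most $CK(2-p)^{-1}L(f)\eps$, whatever the value of $N$.
\end{theorem}

We deduce the theorem from the next proposition, whose proof
occupies Sections 4 and 5. The singular values of an operator $G$
are written $s_1(G)\geq s_2(G)\geq\ldots$.

\begin{proposition}\label{trace}
Let $X\subseteq\C$, and let $F$ be a function on $X\times X$ which
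satisfies $|F|\leq 1$ and agrees off the diagonal with the divided
difference of some $f:X\to\C$. Let $\mu$ be a probability measure
with finite support in $X$, and let $G:\cH\to L^2(\mu)$ be a
bounded operator such that
\begin{equation}
\|G^*g\|\leq\sup_{z\in X}|\langle F(z,\cdot),g\rangle|\label{dom}
\end{equation}
for all $g\in L^2(\mu)$. Then
\begin{equation}
s_k(G)\leq C/k\label{weak}
\end{equation}
for all $k$. If $1\leq p<2$ and $\Psi:L^p(\mu)\to\cH$ is a
contraction then
\begin{equation}
|\tr(G\Psi)|\leq C(2-p)^{-1}.\label{traceest}
\end{equation}
\end{proposition}

\underline{Proof of Theorem~\ref{main}}\hskip 0.1in We may assume
that $\eps=1$ and $L(f)\leq 1$. If $w\notin X$ then
\begin{equation}
(w-A)^{-1}E-E(w-\Lam)^{-1}=(w-A)^{-1}R(w-\Lam)^{-1}.\label{res}
\end{equation}
Telescoping gives
\[
(w-A)^{-k}E-E(w-\Lam)^{-k}=\sum_{j=1}^k(w-A)^{-j}R(w-\Lam)^{j-k-1}.
\]
By partial fractions there are therefore finitely many
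$u_i,v_i\in\cR(X)$ such that
\begin{equation}
F(z,\lam)=\sum_iu_i(z)v_i(\lam),\qquad
f(A)E-Ef(\Lam)=\sum_iu_i(A)Rv_i(\Lam).\label{doi}
\end{equation}
Given unit vectors $\phi\in L^p(\Ome)$ and $\psi\in\cH$, we must
bound
\[
\Theta=\sum_i\langle u_i(A)R(v_i(\sig)\phi),\psi\rangle .
\]
From now on we use only $\|R\|\leq 1$. If $N=\infty$ we keep $R$
fixed and approximate $\sig$ pointwise by simple functions with
values in $X$. By dominated convergence we may thus assume that
the range $Y$ of $\sig$ is finite.

For $g:Y\to\C$ put $\Psi g=R(g(\sig)\phi)$, and let
$\mu(\{\lam\})=\int_{\sig=\lam}|\phi|^p$. Then $\Psi$ is a
contraction from $L^p(\mu)$ to $\cH$. If $p\leq 2$ it follows that
\begin{equation}
\|\Psi g\|\leq 2\|g\|_{L^2(\mu)}.\label{groth}
\end{equation}
If $p>2$ we choose $\mu$ differently. The little Grothendieck
theorem, \cite[sect.~5]{pis}, states that every contraction
$\Psi:C(Y)\to\cH$ satisfies (\ref{groth}) for some probability
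measure $\mu$ on $Y$. In either case $\Psi\chi_{\{\lam\}}=0$ when
$\mu(\{\lam\})=0$, and we discard such points.

Define $G:\cH\to L^2(\mu)$ by $(Gx)(\lam)=\langle
F(A,\lam)x,\psi\rangle$. Then
\[
\Theta=\sum_{\lam\in Y}\langle
F(A,\lam)\Psi\chi_{\{\lam\}},\psi\rangle=\tr(G\Psi).
\]
We have $\langle Gx,g\rangle=\langle r(A)x,\psi\rangle$, where
$r(z)=\langle F(z,\cdot),g\rangle$ belongs to $\cR(X)$. Hence
$K^{-1}G$ satisfies (\ref{dom}). Since $G$ has rank at most $N$,
(\ref{weak}) and (\ref{groth}) yield $|\Theta|\leq CK(1+\log N)$.
If $p<2$ then (\ref{traceest}) yields $|\Theta|\leq
CK(2-p)^{-1}$.

Suppose next that $A$ generates a semigroup with
$\|T_t\|\leq\rme^{\gam t}$, and put $X=\{z:\Re z\leq\gam\}$. By
Sz.-Nagy's theorem, \cite[ch.~1]{SF}, $\rme^{-\gam t}T_t$ is the
compression to $\cH$ of a unitary group $\rme^{iHt}$. If $f$ is
bounded and continuous on $X$ and analytic in its interior, one
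defines $f(A)$ as the compression of $f(\gam+iH)$. This agrees
with the rational calculus, so $X$ is a $1$-spectral set for $A$.

\begin{corollary}\label{contr}
Let $\|T_t\|\leq\rme^{\gam t}$, $\Re\sig\leq\gam$ and $1\leq p<2$.
Then every such $f$ satisfies
\[
\|f(A)E-Ef(\Lam)\|\leq C(2-p)^{-1}\eps\sup_{\Re z<\gam}|f'(z)|.
\]
If $\|E\|\leq 1$ then also
\[
\|f(A)E-Ef(\Lam)\|\leq C(2-p)^{-1}m_f(\eps),
\]
where $m_f$ is the modulus of continuity of $f$ on $X$.
\end{corollary}

\Proof We take $\gam=0$. The function $\kappa_n(z)=nz/(n-z)-1/n$
maps $X$ into a compact disc in the open left half-plane, and
$|\kappa_n'|\leq 1$ on $X$. Let $q_n$ be a polynomial with
$|q_n-f|+|q_n'-f'|\leq 1/n$ on that disc. Then
$f_n=q_n\circ\kappa_n$ lies in $\cR(X)$, $L(f_n)\leq\sup|f'|+1/n$,
and $f_n\to f$ boundedly and pointwise on $X$. Therefore
$f_n(A)\to f(A)$ and $f_n(\Lam)\to f(\Lam)$ strongly, which proves
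the first bound. The second follows by applying the first to
$g(z)=\eps^{-1}\int_0^\eps f(z-s)\rmd s$, because $|f-g|\leq
m_f(\eps)$ and $|g'|\leq m_f(\eps)/\eps$.

For $p\geq 2$ one can exchange $N$ for the size of the range of
$\sig$.

\begin{corollary}\label{logcor}
Under the hypotheses of Theorem~\ref{main}, if $\|E\|\leq 1$ and
the range of $\sig$ has diameter $D<\infty$, then
\[
\|f(A)E-Ef(\Lam)\|\leq CKL(f)\,\eps\log(2+D/\eps)
\]
for all $p\in[1,\infty)$.
\end{corollary}

\Proof Choose a measurable $\sig':\Ome\to X$ which takes at most
$C(1+D/\eps)^2$ values and satisfies $|\sig-\sig'|\leq\eps$. Then
$\|AE-E\Lam'\|\leq 2\eps$ and $\|f(\Lam)-f(\Lam')\|\leq L(f)\eps$,
and we apply the theorem to $\Lam'$.

\section{The Connection with Numerical Ranges and Pseudospectra}

Every bounded operator has $K$-spectral sets for which $K$ is
known, so the following bounds involve no further hypothesis on
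$A$.

\begin{corollary}
Let $A$ and $\sig$ be bounded, let (\ref{basic}) hold and let $f$
be a polynomial. If $X$ is a compact convex set containing the
numerical range of $A$ and the range of $\sig$ then
\[
\|f(A)E-Ef(\Lam)\|\leq C\,\Gam(p,N)\,\eps\max_X|f'|.
\]
Suppose instead that $X$ is a compact set containing $\Spec(A)$
and the range of $\sig$, and bounded by finitely many disjoint
rectifiable Jordan curves of total length $\ell$, on which
$\|(z-A)^{-1}\|\leq\eta^{-1}$. Then (\ref{mainest}) holds with
$K=\ell/2\pi\eta$.
\end{corollary}

\Proof The first set is $(1+\sqrt 2)$-spectral by the theorem of
Crouzeix and Palencia \cite{CP}, and the second is
$(\ell/2\pi\eta)$-spectral by Cauchy's formula. We apply
Theorem~\ref{main} to $f(wz/(w-z))$ and let $w\to\infty$.

The second bound does not deteriorate as the values of $\sig$
approach the contour, unlike the bound obtained by integrating
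(\ref{res}). Neither bound involves the norm or the condition
number of $E$.

\section{Constructing the Separated Rectangles}

We call a rectangle $U\times V\subseteq\C\times\C$
{\it separated} if
\[
\dist(U,V)\geq 64\min\{\diam(U),\diam(V)\}.
\]
This always holds if $U$ or $V$ is a single point, and it is
inherited by subrectangles. Empty sets are discarded without
comment. Partitions into such rectangles are known in
computational geometry as semi-separated pair decompositions,
\cite{var,AH}. We need a weighted version with a bound on
crossings, so we give the construction in full. It combines the
standard device of three shifted dyadic grids with the balanced
box decomposition of \cite{AM}.

For $t=0,1,2$ let the grid $\cD_t$ consist of the squares
\[
2^k\left([0,1)^2+v+(-1)^k(t/3,t/3)\right),\qquad k\in\Z,\ v\in\Z^2.
\]
Each square is the union of four children in the same grid. A {\it
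box} of $\cD_t$ is either one of its squares or a single point,
the latter having side $0$. Two boxes of one grid are nested or
disjoint.

The lines bounding the squares of side $\ell=2^k$ form a lattice
of mesh $\ell/3$, and each line belongs to just one grid. If
$|z-\lam|\leq\ell/3$ then at most one vertical and one horizontal
line separate $z$ from $\lam$, so some grid has a square of side
$\ell$ containing both. For $z\neq\lam$ let $d(z,\lam)$ be the
least side of a square, in any grid, which contains both points.
The {\it type} of $(z,\lam)$ is the least $t$ for which $\cD_t$
contains such a square of side $d(z,\lam)$.

\begin{lemma}\label{types}
If $Q$ is a box of $\cD_t$ then the pairs of type $t$ in $Q\times
Q^c$ form a disjoint union of at most $C$ separated rectangles.
The same holds for $Q^c\times Q$.
\end{lemma}

\Proof This is trivial if $Q$ is a point. Otherwise let $Q$ have
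side $\ell$, and cut it into $300^2$ equal half-open squares $J$.
A pair $(z,\lam)\in J\times Q^c$ of type $t$ has $d(z,\lam)>\ell$,
so $|z-\lam|>\ell/3>64\,\diam(J)$. In each grid every square of
side at least $\ell$ contains $J$ or misses it. Hence for any
$z'\in J$ the pair $(z',\lam)$ lies in exactly the same squares as
$(z,\lam)$, and also has type $t$. The pairs of type $t$ in
$J\times Q^c$ therefore form one separated rectangle. The last
statement follows by symmetry.

From now on $\mu$ is a probability measure with finite support
$Y\subset\C$. A {\it cell} of a grid is either a single point or a
set $Q\setminus H$, where $Q$ is a square and $H$ is empty or a
box strictly contained in $Q$.

\begin{lemma}\label{split}
A cell $S=Q\setminus H$ with $\mu(S)>0$ is the disjoint union of
at most nine cells, each of which is a point or has measure at
most $\mu(S)/2$.
\end{lemma}

\Proof The boxes $B\subseteq Q$ with $\mu(B\cap S)>\mu(S)/2$
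intersect pairwise, so they form a chain. This has a least member
$B$, because $Y$ is finite. If $H\subseteq B$, which includes the
case of empty $H$, we use the piece $Q\setminus B$ together with
$B$ if it is a point, and together with the sets $B_i\setminus H$
if $B$ is a square with children $B_i$.

Otherwise $H$ and $B$ are disjoint, and lie in different children
of the smallest square $J$ containing both. We divide $S$ into
$Q\setminus J$ and the four sets $J_i\setminus H$. The one which
contains $B$ is a whole square, and we divide it as in the first
case. In both cases each piece is a point, or is disjoint from
$B$, or lies in a child of $B$, and this gives the bound on its
measure.

\begin{theorem}\label{pairs}
There is a finite partition of $\C\times Y$ into separated
rectangles $U\times V$, grouped into generations
$\cG_0,\cG_1,\ldots$, and there are partitions
$\Pi_0,\Pi_1,\ldots$ of $Y$, with the following properties.
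\begin{enumerate}
\item[(i)] $\cG_n$ has at most $C2^n$ members, and each satisfies
$\mu(V)\leq 2^{-n}$.
\item[(ii)] Any point of $\C$ lies in $U\cup V$ for at most $C$
members of $\cG_n$.
\item[(iii)] $\Pi_l$ has at most $C2^l$ members, each of which is
a point or has measure at most $2^{-l}$.
\item[(iv)] There are at most $C(2^n+4^l)$ pairs $(U\times
V,T)\in\cG_n\times\Pi_l$ for which $V$ meets $T$.
\end{enumerate}
\end{theorem}

\Proof After a translation $Y$ lies in the open first quadrant, so
each grid $\cD_t$ has a square $Q_t\supseteq Y$. We define
partitions $\cS^t_n$ of $Q_t$ into cells. Put $\cS^t_0=\{Q_t\}$,
and obtain $\cS^t_{n+1}$ by applying Lemma~\ref{split} to each
cell of $\cS^t_n$ which is not a point and has measure greater
than $2^{-n-1}$. By induction every cell of $\cS^t_n$ is a point
or has measure at most $2^{-n}$. At most $2^{n+1}$ cells are
divided at step $n$, so $\cS^t_n$ has at most $C2^n$ members. For
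large $n$ every point of $Y$ is a cell and the divisions cease. We
let $\Pi_l$ be the partition of $Y$ induced by $\cS^0_l$, and
(iii) follows.

Let $S\in\cS^t_n$ be divided at step $n$, and let $S'=Q\setminus
H$ be one of its pieces; if $S'$ is a point we take $Q=S'$ and $H$
empty. The set $(S\setminus S')\times(S'\cap Y)$ is the disjoint
union of a subrectangle of $Q^c\times Q$ and a subrectangle of
$H\times H^c$. By Lemma~\ref{types} its pairs of type $t$ form at
most $C$ separated rectangles, and we put these in $\cG_n$. If
$t=0$ and $S'=\{\lam\}\subseteq Y$ we also put
$\{\lam\}\times\{\lam\}$ in $\cG_n$. Finally we put in $\cG_0$ the
rectangles formed by the pairs of type $t$ in $Q_t^c\times Y$.

A pair of type $t$ in $Q_t\times Y$ is parted at exactly one step
of the construction for $\cD_t$, so we have partitioned $\C\times
Y$. Apart from at most $C$ members of $\cG_0$, each member of
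$\cG_n$ lies in $S\times S$ for a divided cell $S\in\cS^t_n$, and
each such cell gives rise to at most $C$ members. This proves (i)
and (ii).

To prove (iv), we mark the boxes of $\cD_0$ used in describing the
cells of $\cS^0_l$. There are at most $C2^l$ of them. Call a cell
$S=Q\setminus H$ of $\cS^t_n$ exceptional if it meets a marked box
whose side is less than that of $Q$. If $S$ is not exceptional,
cover $Q$ by four squares $P\in\cD_0$ with the same side as $Q$.
Every marked box contains $S\cap P$ or misses it, so $S$ meets at
most four members of $\Pi_l$.

A marked point meets at most one cell of $\cS^t_n$. A marked
square is covered by four squares $P\in\cD_t$ of its own side. If
$S=Q\setminus H$ meets such a $P$ and $Q$ is larger than $P$, then
$P\subseteq Q$ and $P\not\subseteq H$, so $S$ occupies at least
three quarters of the area of $P$. For each $P$ this is possible
for only one $S\in\cS^t_n$. There are therefore at most $C2^l$
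exceptional cells. Each of them meets at most $C2^l$ members of
$\Pi_l$, and (iv) follows.

\section{A Trace Inequality}

In this section we prove Proposition~\ref{trace}, whose notation
we adopt. We write $Y$ for the support of $\mu$ and intersect the
rectangles of Theorem~\ref{pairs} with $X\times Y$. The expansion
below is that of the fast multipole method, \cite{GR}. Nazarov and
Peller \cite{NP} used its first terms to obtain (\ref{weak}) for
integral operators on the real line. See also \cite{tia} for the
relation between weak type bounds and the approximation of the
columns of a kernel from a common subspace.

\begin{lemma}\label{expand}
On any separated rectangle $U\times V\subseteq X\times X$ one has
\[
F(z,\lam)=\sum_{j=0}^\infty a_j(z)b_j(\lam),\qquad |a_j|\leq
2^{-j},\quad |b_j|\leq 4^{-j}.
\]
\end{lemma}

\Proof It is enough to write $F$ as a series of products whose
$j$th term is bounded by $8^{-j}$. By symmetry we may assume that
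$\diam(V)\leq\diam(U)$. If $V$ is a point one term suffices.
Otherwise we choose $c\in V$ and write
\[
F(z,\lam)=\sum_{i=0}^\infty\left\{
\frac{f(z)-f(c)}{z-c}-\frac{f(\lam)-f(c)}{z-c}\right\}
\left(\frac{\lam-c}{z-c}\right)^i.
\]
The two products with index $i$ are bounded by $64^{-i}$ and
$64^{-i-1}$, and we number them $2i$ and $2i+1$.

Applying the lemma to every rectangle, and extending the factors
by zero, we obtain
\begin{equation}
F(z,\lam)=\sum_\alp a_\alp(z)b_\alp(\lam)\label{series}
\end{equation}
on $X\times Y$. Here $\alp=(U\times V,j)$, and we put
$|\alp|=n+2j$ if $U\times V\in\cG_n$. By (i) there are at most
$C2^m$ indices with $|\alp|\leq m$, and
\[
|\langle g,b_\alp\rangle|^2\leq 16^{-j}2^{-n}\int_V|g|^2\rmd\mu
=4^{-j}2^{-|\alp|}\int_V|g|^2\rmd\mu .
\]
Using (ii) we deduce that
\begin{equation}
\sum_{|\alp|=m}|a_\alp(z)|\leq C,\qquad \sum_{|\alp|=m}|\langle
g,b_\alp\rangle|^2\leq C2^{-m}\|g\|_2^2.\label{levels}
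\end{equation}
Let $P_m$ be the orthogonal projection of $L^2(\mu)$ onto the span
of the $b_\alp$ with $|\alp|<m$. These projections increase from
$P_0=0$, and $P_m$ has rank at most $C_12^m$ for an absolute
constant $C_1$.

\begin{lemma}\label{tail}
For all $m\geq 0$ and $k\geq 1$ one has
\[
s_k((I-P_m)G)\leq C2^{-m/2}k^{-1/2}.
\]
\end{lemma}

\Proof Denote the left-hand side by $s$ and suppose that $s>0$.
There is a $k$-dimensional subspace $Z$ of the kernel of $P_m$ on
which $\|G^*g\|\geq s\|g\|_2$. For $g\in Z$ define the sequence
\[
(Jg)_\alp=2^{(|\alp|-m)/4}\langle g,b_\alp\rangle,\qquad|\alp|\geq m.
\]
Summing geometric series, we find from (\ref{dom}), (\ref{series})
and (\ref{levels}) that
\[
s\|g\|_2\leq C\|Jg\|_\infty,\qquad \|Jg\|_2^2\leq
C2^{-m}\|g\|_2^2 .
\]
We now use an extreme point argument which goes back to
V.~D.~Milman. The set $\{g\in Z:\|Jg\|_\infty\leq 1\}$ is compact
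and convex, so it has an extreme point $g$. Suppose that fewer
than $k$ coordinates of $Jg$ have modulus $1$. Then there is a
non-zero $h\in Z$ such that $Jh$ vanishes at all of them. The
moduli of the other coordinates of $Jg$ have supremum less than
$1$, since $Jg\in l^2$, so $g\pm th$ lie in the set for small
$t>0$. This is a contradiction, and therefore
\[
k\leq\|Jg\|_2^2\leq C2^{-m}\|g\|_2^2\leq C2^{-m}s^{-2}.
\]

The condition $p<2$ enters only through the next lemma. As in the
theorem of Christ and Kiselev \cite{ChK}, the gain comes from
cutting the measure space into pieces of small mass.

\begin{lemma}\label{local}
Let $1\leq p<2$ and $\del=1/p-1/2$. If $\Psi:L^p(\mu)\to\cH$ is a
contraction then the Hilbert--Schmidt norm of $\Psi P_{m+1}$ on
$L^2(\mu)$ satisfies
\[
\|\Psi P_{m+1}\|_{\rm HS}\leq C2^{m/2-m\del/4}.
\]
\end{lemma}

\Proof Put $l=\lfloor m/4\rfloor$ and let $W$ be the span of the
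functions $\chi_Tb_\alp$, where $T\in\Pi_l$ and $|\alp|\leq m$.
Then $W$ contains the range of $P_{m+1}$, and by (iv)
\[
\dim(W)\leq C\sum_{n+2j\leq m}(2^n+4^l)\leq
C(2^m+(m+1)^22^{m/2})\leq C2^m.
\]
The space $W$ has an orthonormal basis each of whose members $h$
is supported in a single $T\in\Pi_l$. By H\"older's inequality
$\|\Psi h\|\leq\|h\|_p\leq\mu(T)^\del$. By (iii) the set $T$ is a
point for at most $C2^l$ members of the basis, and $\mu(T)\leq
2^{-l}$ for the rest. Since $\del\leq 1/2$ we get
\[
\|\Psi P_{m+1}\|_{\rm HS}^2\leq\sum_h\|\Psi h\|^2\leq
C(2^l+2^{m-2l\del})\leq C2^{m-m\del/2}.
\]

\underline{Proof of Proposition~\ref{trace}}\hskip 0.1in If $k\leq
2C_1$ then (\ref{weak}) follows from Lemma~\ref{tail} with $m=0$.
Otherwise we choose $m$ with $k/4<C_12^m\leq k/2$, and obtain
\[
s_k(G)\leq s_{\lceil k/2\rceil}((I-P_m)G)\leq C/k.
\]

To prove (\ref{traceest}) put $\Delta_m=P_{m+1}-P_m$. The sequence
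$P_m$ is eventually constant, so Lemma~\ref{tail} shows that
$P_mG=G$ for large $m$. Hence
\[
|\tr(G\Psi)|=\Big|\sum_m\tr(\Delta_mG\Psi\Delta_m)\Big|
\leq\sum_m\sum_{k\leq C2^m}s_k(\Delta_mG)\,s_k(\Psi\Delta_m).
\]
Since $\Delta_m=\Delta_m(I-P_m)$, the first factor is at most
$C2^{-m/2}k^{-1/2}$. The second is at most $1$, and by
Lemma~\ref{local} it is also at most $C2^{m/2-m\del/4}k^{-1/2}$.
Taking the geometric mean of these two bounds we conclude that
\[
|\tr(G\Psi)|\leq C\sum_m2^{-m/4-m\del/8}\sum_{k\leq C2^m}k^{-3/4}
\leq C\sum_m2^{-m\del/8}\leq C/\del.
\]
This completes the proof, because $\del\geq(2-p)/4$.

\section{Constructing the Extremal Examples}

Let $\Ome=\{0,1\}^n$ with the uniform probability measure. Given a
function $\Phi$ on $\Ome\times\Ome$, let $I_\Phi$ be the integral
operator on $L^2(\Ome)$ with kernel $\Phi$, and let $\circ$ denote
the entrywise product of matrices. By the polar decomposition
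there is a unitary matrix $U$ such that
\begin{equation}
\|(\Phi\circ U)1\|_2\geq\langle(\Phi\circ U)1,1\rangle
=\tr(I_\Phi U^T)=\|I_\Phi\|_{\tr},\label{polar}
\end{equation}
the last quantity being the trace norm.

If $w$ is a binary word of length $|w|\leq n$, possibly empty, let
$\chi_w$ be the characteristic function of the set of $x\in\Ome$
which begin with $w$. Both of our examples are modelled on the
kernel
\[
\Phi_0(x,y)=\sum_{|w|\leq n}(-1)^{|w|}\chi_w(x)\chi_w(y).
\]
If $|w|=k<n$ then the Haar function
$h_w=2^{k/2}(\chi_{w0}-\chi_{w1})$ is an eigenvector of
$I_{\Phi_0}$. Its eigenvalue $\sum_{j=k+1}^n(-2)^{-j}$ has modulus
at least $2^{-k-2}$. The eigenvalue of the constant function is at
least $1/2$, so
\begin{equation}
\|I_{\Phi_0}\|_{\tr}\geq(n+2)/4.\label{model}
\end{equation}

\begin{theorem}\label{sharp}
Let $X$ be the closed left half-plane. For all $K\geq 1$, $1\leq
p<\infty$ and $1\leq N<\infty$ there is a finite-dimensional
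example satisfying the hypotheses of Theorem~\ref{main} in which
\[
\|f(A)E-Ef(\Lam)\|\geq C^{-1}K\,\Gam(p,N)\,L(f)\,\|AE-E\Lam\|>0.
\]
If $K=1$ then $A$ is normal and generates a contraction semigroup.
\end{theorem}

\Proof Let $n$ be the largest integer such that $2^n\leq N$ and
$n(2-p)\leq 1$. Then $n+1\geq\Gam(p,N)/2$, and $\|g\|_2\leq\sqrt
2\,\|g\|_p$ for all functions $g$ on $\Ome$. Given a small
$\eta>0$ and a word $w$ of length $k\leq n$, put
\[
c_w=i\sum_{j=1}^kw_j\eta^{2j},\qquad r_w=\eta^{2k+1},\qquad
u_w(z)=\frac{r_w}{r_w+c_w-z}.
\]
We define $\sig(x)=c_x$ and $f=\sum_w(-1)^{|w|}r_wu_w$, so that
\[
F(z,\lam)=\sum_w(-1)^{|w|}u_w(z)u_w(\lam).
\]
For $z\in X$ we have
\[
|u_w(z)|\leq\min\{1,\,r_w/|z-c_w|\},\qquad
|u_w(z)-1|\leq|z-c_w|/r_w .
\]
It follows that $u_w(c_x)\to\chi_w(x)$ as $\eta\to 0$. The kernel
$\Phi(x,y)=F(c_x,c_y)$ therefore converges to $\Phi_0$.

We next bound $f'=\sum_w(-1)^{|w|}u_w^2$. Fix $z\in X$ and call
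$w$ active if $|z-c_w|\leq\eta^{-1/2}r_w$. Inactive words have
$|u_w(z)|\leq\eta^{1/2}$. For small $\eta$ at most one word of
each length $k$ is active, since their centres are at least
$\eta^{2k}/2$ apart. If $w$ is active and $v$ is a proper initial
segment of $w$ then $|z-c_v|\leq 3\eta r_v$, so $v$ is active and
$|u_v(z)-1|\leq 3\eta$. The longest active word contributes at
most $1$ to $|f'(z)|$, and the other active words contribute at
most $1+o(1)$ because their signs alternate. These estimates are
uniform in $z$. By (\ref{model}) we may therefore fix $\eta$ so
that $L(f)\leq 3$ and $\|I_\Phi\|_{\tr}\geq(n+1)/4$.

Let $\cH=L^2(\Ome)\oplus L^2(\Ome)$, $\beta=(K-1)/2$ and $s>0$.
Let $A_1$ be multiplication by $\sig-s$, let $A_2=-s^{-1}I$, and
put
\[
A=\begin{pmatrix}A_1&\beta(A_1-A_2)\\0&A_2\end{pmatrix}.
\]
If $r\in\cR(X)$ then $r(A)$ has the same form with $r(A_i)$ in
place of $A_i$, so $X$ is a $K$-spectral set for $A$. Choose $U$
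as in (\ref{polar}) and define $R:L^p(\Ome)\to\cH$ by
$Rg=Ug\oplus Ug$, so that $\|R\|\leq 2$. The equation $AE-E\Lam=R$
is solved by $E\chi_y=(A-c_y)^{-1}R\chi_y$, where $y\in\Ome$. By
(\ref{doi}) the first component of $(f(A)E-Ef(\Lam))1$ at $x$ is
\[
\sum_y\left\{(1+\beta)F(c_x-s,c_y)-\beta
F(-s^{-1},c_y)\right\}U(x,y).
\]
As $s\to 0$ this function converges to $(1+\beta)(\Phi\circ U)1$,
whose norm is at least $K(n+1)/8$. The theorem follows on taking
$s$ small enough.

For self-adjoint operators with $\|A-B\|\leq\eps$ and a bounded
Lipschitz function $f$ one has
$\|f(A)-f(B)\|=O(\eps\log(1/\eps))$, \cite{AP1}. Aleksandrov and
Peller \cite{AP2} constructed an example of order
$\eps\sqrt{\log(1/\eps)}$ and left the true order open. A real
version of our construction shows that their upper bound, and the
logarithm in Corollary~\ref{logcor} for $p=2$, cannot be improved.

\begin{theorem}
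There is a bounded Lipschitz function $f:\R\to\R$ with the
following property. For every small enough $\eps>0$ there are
self-adjoint matrices $A,B$ such that $\|A-B\|\leq\eps$ and
\[
\|f(A)-f(B)\|\geq C^{-1}\eps\log(1/\eps).
\]
\end{theorem}

\Proof For each finite binary word $x$ put
\[
t_x=\sum_kx_k100^{-k},\qquad f(t_x)=\sum_k(-1)^kx_k100^{-k}.
\]
If two words $x,y$ of equal length first differ in place $k$ then
\begin{equation}
|F(t_x,t_y)-(-1)^k|\leq 2/98<1/40.\label{cantor}
\end{equation}
Thus $f$ is Lipschitz on the set of all $t_x$, and we extend it to
a bounded Lipschitz function on $\R$.

It suffices to treat $\eps=100^{-n}$. For $x,y\in\Ome$ put
$\Phi(x,y)=F(t_x,t_y)$ if $x\neq y$, and $\Phi(x,x)=0$. The number
$(-1)^k$ in (\ref{cantor}) equals $1-2\Phi_0(x,y)$, so
\[
\Phi=1-2\Phi_0+\Phi_1+\Phi_2,
\]
where $|\Phi_1|\leq 1/40$ and $\Phi_2$ is diagonal with entries
$\pm 1$. We have $\|I_{\Phi_2}\|_{\tr}=1$, $\int h_w=0$ and
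$\|h_w\|_1^2=2^{-|w|}$. Therefore
\[
\|I_\Phi\|_{\tr}\geq\sum_{|w|<n}|\langle I_\Phi h_w,h_w\rangle|
\geq\sum_{|w|<n}\left(\frac12-\frac1{40}\right)2^{-|w|}-1\geq\frac
n3-1.
\]
Let $A$ be multiplication by $t_x$ on $L^2(\Ome)$, choose $U$ as
in (\ref{polar}), and put
\[
E=\frac{i}{4\pi}\int_0^{2\pi}(\pi-\theta)\,\rme^{-i\theta
A/\eps}\,U\rme^{i\theta A/\eps}\rmd\theta.
\]
Then $\|E\|\leq\pi/4$. Since the numbers $t_x/\eps$ are integers,
$E$ has zero diagonal and its other entries are $\eps
U(x,y)/2(t_x-t_y)$. Hence $\|[A,E]\|\leq\eps$ and
$[f(A),E]=(\eps/2)\,\Phi\circ U$.

Either the real or the imaginary part of $E$ is a self-adjoint
contraction $S$ with $\|[A,S]\|\leq\eps$ and
$\|[f(A),S]\|\geq(n/3-1)\eps/4$. Put $B=\rme^{iS/2}A\rme^{-iS/2}$.
Then $\|A-B\|\leq\eps$, while the exponential series gives
\[
\|f(A)-f(B)\|=\|[f(A),\rme^{iS/2}]\|\geq
\Big(\frac12-\sum_{j\geq 2}\frac{2^{-j}}{(j-1)!}\Big)\|[f(A),S]\|.
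\]
The constant in brackets exceeds $1/6$, and the theorem follows.

\Note On putting $\eps=\rme^{-1/(1-\alp)}$ one sees that the
factor $(1-\alp)^{-1}$ in the operator H\"older inequality of
\cite{AP1} has the correct order as $\alp\to 1$.

\section{General Semigroups}

We return to the hypotheses of (\ref{davies}). After subtracting
$\gam$ from $A$ and $\sig$ these are (\ref{basic}), $\|T_t\|\leq
M$ and $\Re\sig\leq 0$. Throughout this section $X$ is the closed
left half-plane. We first show that Corollary~\ref{contr} has no
analogue if $M>1$. The use of a conditional basis to produce
unbounded imaginary powers is taken from \cite{BC,sim}.

\begin{theorem}\label{fail}
Given $M>1$ and $c>0$ there is a finite-dimensional example, with
$\|T_t\|\leq M$ and $\Ome$ a single point, in which some
$f\in\cR(X)$ satisfies
\[
\|f(A)E-Ef(\Lam)\|>cL(f)\|AE-E\Lam\|.
\]
\end{theorem}

\Proof Consider the functions $e_n(\theta)=\rme^{in\theta}$ in
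$L^2((-\pi,\pi),|\theta|^\beta\rmd\theta)$. Let $S_j$ be the
projection which keeps the $e_n$ with $n\leq j$ and annihilates
the others. Its norm does not depend on $j$. The norm is $1$ for
$\beta=0$, and is finite for $\beta=1/2$ by the Hardy--Littlewood
theorem on conjugate functions. By Stein--Weiss interpolation we
may fix $\beta>0$ so that $\|S_j\|\leq M$.

Let $\cH$ be the span of the $e_n$ with $|n|\leq m$, and put
$Ae_n=-2^ne_n$. The numbers $\exp(-2^nt)$ decrease with $n$, so
summation by parts expresses $T_t$ as a combination of the $S_j$
with non-negative coefficients whose sum is at most $1$. Thus
$\|T_t\|\leq M$.

Let $\sig=0$ and $E1=A^{-1}g$, where $g\in\cH$, so that
$\|AE-E\Lam\|=\|g\|$. The function $f(z)=z(-z)^{i/\log 2}$ is
continuous on $X$, has a bounded derivative in its interior, and
satisfies
\[
(f(A)E-Ef(\Lam))1=g(\cdot+1).
\]
Rotation through the angle $1$ is unbounded for the weighted norm,
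so the ratio $\|g(\cdot+1)\|/\|g\|$ can be made arbitrarily large
by the choice of $m$ and $g$. Finally we replace $f$ by one of the
rational approximants in the proof of Corollary~\ref{contr}, which
converge to it pointwise.

One can nevertheless say exactly which bounds of the form
(\ref{davies}) are true. Let $\nu$ be a complex measure on
$[0,\infty)$ with $\int(1+t)\rmd|\nu|(t)<\infty$, and put
\[
f(z)=\int\rme^{tz}\rmd\nu(t),\qquad f(A)=\int T_t\rmd\nu(t),\qquad
f_s(z)=\int_{t>s}\rme^{(t-s)z}\rmd\nu(t).
\]
We define
\[
c_p(f)=\sup_{\mu,\Psi}\int_0^\infty\|\Psi f_s\|\rmd s,
\]
where $\mu$ runs over the finitely supported probability measures
on $X$ and $\Psi$ over the contractions from $L^p(\mu)$ to Hilbert
spaces. In particular
\[
c_1(f)=\sup_{z\in X}\int_0^\infty|f_s(z)|\rmd s,\qquad
c_2(f)=\sup_\mu\int_0^\infty\|f_s\|_{L^2(\mu)}\rmd s.
\]
If $f(z)=\rme^{tz}$ then $c_p(f)=t$, so the next theorem contains
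(\ref{davies}).

\begin{theorem}\label{general}
If $\|T_t\|\leq M$ and $\Re\sig\leq 0$ then (\ref{basic}) implies
\begin{equation}
\|f(A)E-Ef(\Lam)\|\leq c_p(f)M\eps.\label{linear}
\end{equation}
For every $p$ and $f$, $c_p(f)$ is the least constant for which
this holds in all examples and for all $M$. Moreover
\begin{equation}
c_p(f)\leq 2\int_0^\infty\sup_{y\in\R}|f''(-x+iy)|\rmd
x.\label{besov}
\end{equation}
\end{theorem}

\Proof We integrate Duhamel's formula, which is the basis of the
proof in \cite{dav}, with respect to $\nu$. This gives
\begin{equation}
f(A)E\phi-Ef(\Lam)\phi=\int_0^\infty T_sRf_s(\Lam)\phi\rmd
s.\label{duhamel}
\end{equation}
If $\|\phi\|=1$ then $\int_0^\infty\|Rf_s(\Lam)\phi\|\rmd
s\leq\eps c_p(f)$, as one sees by approximating $\sig$ by simple
functions as in the proof of Theorem~\ref{main}. This proves
(\ref{linear}).

Now let $\mu$ and a contraction $\Psi:L^p(\mu)\to\cK$ be given,
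where $\cK$ has finite dimension. After moving the support of
$\mu$ slightly we may assume that it contains no integer. Let
$\xi(s)=\sum_{j=1}^m\rme^{-js}\xi_j$, where $\xi_j\in\cK$,
$\xi(0)=0$ and $\|\xi(s)\|\leq 1$ for all $s\geq 0$. By the
Weierstrass theorem such functions are dense in the unit ball of
$C_0((0,\infty),\cK)$. It is therefore enough to show that any
constant $c$ which is admissible in (\ref{linear}) satisfies
\begin{equation}
c\geq\Big|\int_0^\infty\langle\Psi f_s,\xi(s)\rangle\rmd
s\Big|.\label{lower}
\end{equation}
On $\cH=\cK^m$ put $(Av)_j=-jv_j$ and $\ell(v)=\sum_j\langle
v_j,\xi_j\rangle$, and let $Bx=(x,\ldots,x)$ for $x\in\cK$. Then
$\ell(T_sBx)=\langle x,\xi(s)\rangle$. For large $a$ we give $\cH$
the Hilbert space norm defined by
\[
\|v\|_a^2=\|v_1\|^2+a\sum_{j\geq 2}\|v_j-v_1\|^2+a^2|\ell(v)|^2,
\]
for which $B$ is an isometry. If $\|v\|_a\leq 1$ then
$v=Bv_1+O(a^{-1/2})$ in the usual norm, so $|\ell(T_sv)|\leq
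1+O(a^{-1/2})$ uniformly in $s$. We may therefore take
$M=a+O(a^{1/2})$. Let $\Lam$ be multiplication by $z$ on
$L^p(\mu)$ and let $E$ solve $AE-E\Lam=B\Psi$, which is possible
because the spectra are disjoint. Putting $\phi=1$ in
(\ref{duhamel}) we obtain
\[
\|f(A)E-Ef(\Lam)\|\geq a\Big|\int_0^\infty\langle\Psi
f_s,\xi(s)\rangle\rmd s\Big|,
\]
and (\ref{lower}) follows as $a\to\infty$.

For (\ref{besov}) we adapt the reproducing formula of \cite{BGT}.
In any example, let $\phi,\psi$ be unit vectors and put
$k(t)=\langle(T_tE-E\rme^{\Lam t})\phi,\psi\rangle$. By
(\ref{res}) its Laplace transform at $w=x+iy$, where $x>0$, is
\[
\hat k(w)=\langle R(w-\Lam)^{-1}\phi,(\bar w-A^*)^{-1}\psi\rangle .
\]
Plancherel's theorem in $\cH$, applied to each of the two vectors,
yields $\int_\R|\hat k(x+iy)|\rmd y\leq\pi M\eps/x$. By Fourier
inversion
\[
\int 4xt^2\rme^{-2xt}k(t)\rmd\nu(t)=\frac{2x}{\pi}\int_\R
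f''(-x+iy)\,\hat k(x+iy)\rmd y,
\]
and the right-hand side has modulus at most
$2M\eps\sup_y|f''(-x+iy)|$. Since $k(0)=0$, the integral of the
left-hand side over $x>0$ is $\int k\rmd\nu$. The right-hand side
of (\ref{besov}) is thus an admissible constant in (\ref{linear}),
and so it is at least $c_p(f)$.

Theorem~\ref{general} concerns bounds which are linear in $M$ for
all $M$. We have not identified the class of functions for which
an $O(\eps)$ bound holds at one fixed $M>1$.

\section{Other Target Spaces}

If $A$ is itself a multiplication operator then $\cH$ may be
replaced by any $L^q$ space with $q>p$, and $f$ need not be
analytic. For $f(t)=|t|$ on sequence spaces a bound of the
following kind is due to \cite{RST}.

\begin{theorem}
Let $1\leq p<q<\infty$. Let $\Lam$ and $A$ be multiplication by
bounded measurable functions $\sig$ and $\tau$ on $L^p(\Ome)$ and
$L^q(\Ome')$ respectively. If $f:\C\to\C$ has Lipschitz constant
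$1$ and $E:L^p(\Ome)\to L^q(\Ome')$ is bounded then
\[
\|f(A)E-Ef(\Lam)\|\leq\frac{Cpq}{q-p}\,\|AE-E\Lam\|.
\]
\end{theorem}

\Proof By uniform approximation we may assume that $\sig$ and
$\tau$ are simple, and by scaling that $\|R\|\leq 1$. Put $F=0$ on
the diagonal. Given a unit vector $\phi\in L^p(\Ome)$, let
$\mu(\{\lam\})=\int_{\sig=\lam}|\phi|^p$ and $\Psi
g=R(g(\sig)\phi)$. By (\ref{series})
\[
f(A)E\phi-Ef(\Lam)\phi=\sum_\lam F(\tau,\lam)\Psi\chi_{\{\lam\}}
=\sum_\alp a_\alp(\tau)\Psi b_\alp .
\]
Fix $n$ and $j$, and consider the terms $\alp=(U\times V,j)$ with
$U\times V\in\cG_n$. By (ii) at most $C$ of them are non-zero at
any point of $\Ome'$. By (i) and Lemma~\ref{expand} the $L^q$ norm
of their sum is therefore at most
\[
C2^{-j}\Big(\sum_\alp\|b_\alp\|_{L^p(\mu)}^q\Big)^{1/q}\leq
C8^{-j}\,2^{-n(1/p-1/q)}.
\]
The theorem follows by summing over $j$ and $n$.

\end{document}
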